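\documentclass[11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\newcommand{\tr}{{\rm tr}\,}
\newcommand{\Tr}{{\rm Tr}\,}
\newcommand{\te}{\theta}
\newcommand{\om}{\omega}
\newcommand{\vf}{\varphi}
\newcommand{\ka}{\kappa}
\newcommand{\p}{\partial}
\newcommand{\bfe}{{\bf e}}
\newcommand{\mC}{{\mathbb C}}
\newcommand{\mZ}{{\mathbb Z}}
\newcommand{\mR}{{\mathbb R}}
\newcommand{\mN}{{\mathbb N}}
\newcommand{\cA}{{\cal A}_\theta}
\newcommand{\cB}{{\cal B}}
\newcommand{\cD}{{\cal D}}
\newcommand{\cO}{{\cal O}}
\newcommand{\cV}{{\cal V}}
\newcommand{\cZ}{{\cal Z}}
\newcommand{\cN}{{\cal N}}
\newcommand{\cT}{{\cal T}}
\newcommand{\head}[1]{\medskip\noindent{\sl #1}\par\nopagebreak\smallskip}
\newcommand{\stat}[2]{\medskip\noindent{\bf #1.} {\it #2}\par\medskip}

\title{Complete integrability of the elliptic rotator\\
on the non-commutative torus}
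\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the elliptic rotator on the non-commutative torus and its
classical limits, the elliptic and the modified hydrodynamics.
These tops are known to have infinitely many integrals in involution.
We prove that the integrals are independent and complete: a polynomial
functional that commutes with them is a polynomial in them. This holds
for all but countably many values of the Planck constant $\te$, and in
both classical limits. For $\te\neq0$ we also solve the Cauchy problem
for every flow of the hierarchy and arbitrary smooth data, by reduction
to a linear equation with small denominators. The Diophantine condition
that we use cannot be weakened. In the rational limit with $\te\neq0$
every solution of the top is meromorphic in the whole plane of complex time.
\end{abstract}

\section{Introduction}

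An Euler-Arnold top is given by a Lie algebra and an inertia operator
\cite{AK}. For the area-preserving vector fields on $T^2$ and the Laplace
operator it describes the ideal fluid. Olshanetsky \cite{O} passed to the
Lie algebra of the non-commutative torus (NCT) $\cA$ and built the inertia
operator from the Weierstrass function. The resulting elliptic rotator is an
infinite rank version of the ${\rm GL}(N)$ top of Ref.~\cite{RS}. It has a
Lax operator on an elliptic curve and infinitely many integrals $I_{r,j}$.
Its classical limit is the modified hydrodynamics, with the inertia operator
$\bar\p^2$ (see also \cite{O2}). Khesin, Levin and Olshanetsky \cite{KLO}
found the $r$-matrix and a second Poisson structure, and introduced the
elliptic hydrodynamics. Non-autonomous versions appear in Ref.~\cite{AALOZ}.

In these papers integrability means a Lax form and an infinite involutive
family of integrals. Two parts of the Liouville theorem are then missing.
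The first is completeness of the family, which cannot be checked by
counting dimensions. The second is integration of the equations.
The inverse inertia operator is complex and unbounded, so even the
existence of solutions has to be proved. To our knowledge neither question
has been settled. We treat both here.

Theorem 1 says that the $I_{r,j}$ freely generate a maximal
Poisson-commutative algebra. The competing polynomial functionals are
subject to no assumption of locality, growth or translation invariance.
Theorem 2 gives the solution of each flow, on its entire interval of
existence, through one linear equation. Theorem 3 treats the rational
limit, which includes the modified hydrodynamics.

The plan of the proof of Theorem 1 comes from finite dimensions. We use a
slice, as Kostant \cite{Ko} and Tarasov \cite{Ta} do, and the cohomological
description of Lax flows \cite{Gr,Hi}. In finite dimensions the traces of
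powers separate generic orbits. On NCT we replace this fact by the solution of a
moment problem for certain trinomials. The classical relatives of this step
are Ilyashenko's theorem on vanishing Abelian integrals \cite{Il} and the
Laurent moment problem \cite{Pa}. The linear equation in Theorem 2 is the
projection method \cite{OP} in the setting of Ref.~\cite{Hi}. We solve it by
a Newton iteration of the kind used in Refs.~\cite{Mo,DS}.

\section{Elliptic rotator on $\cA$}

This Section fixes the notation and recalls what we need from
Refs.~\cite{O,KLO}. Our normalizations differ from theirs by constant factors.

\head{1. The Lie algebra.}

Let $0\le\te<1$, $q=e^{\pi i\te}$, $\bfe(x)=e^{2\pi ix}$ and
$\mN=\{0,1,\ldots\}$. We write $|a|$ for the sum of the absolute values of
the components of a vector. The algebra $\cA$ consists of the series
$X=\sum_{a\in\mZ^2}X_aT_a$ for which all the norms
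$\|X\|_s=\sum(1+|a|)^s|X_a|$ are finite. The product and the trace are
$$
T_aT_b=q^{a\times b}\,T_{a+b}\,,\qquad a\times b=a_1b_2-a_2b_1\,,\qquad
\tr X=X_0\,.
$$
The sin-algebra \cite{FFZ} has the bracket
$$
[T_a,T_b]_\te=(a\times b)_q\,T_{a+b}\,,\qquad
(n)_q=\frac{q^n-q^{-n}}{q-q^{-1}}\in\mZ[q^{\pm1}]\,.
$$
For $\te\ne0$ it is the commutator $[\ ,\ ]$ multiplied by
$\ka=(q-q^{-1})^{-1}$. For $\te=0$ we have $(n)_q=n$, and it is the Poisson
bracket on $T^2$. Each $b\in\mC^2$ defines a derivation
$\p_bT_a=(b\cdot a)T_a$, and $\tr\p_bX=0$.

Let $V\subset\cA$ be the subalgebra of finite sums. The superscript $0$
denotes the traceless part of a space. The phase space is $\cA^0$. The gradient
of a functional $G$ is the traceless series defined by $dG(X)=\tr(X\nabla G)$,
and the flow of $G$ is
\begin{equation}\label{flow}
\p_tS=[S,\nabla G]_\te\,.
\end{equation}

A {\it polynomial functional} is a linear combination, possibly infinite and
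with arbitrary coefficients, of monomials $S_{a^1}\cdots S_{a^k}$ of bounded
degree. It is a well defined function on $V^0$. We call $a^1+\ldots+a^k$ the
momentum of the monomial. If $G$ has zero momentum, then $\nabla G(S)\in V^0$ for
$S\in V^0$. In this case the Lie-Poisson bracket
$\{G,F\}=dF([S,\nabla G]_\te)$ is defined for every $F$.

\head{2. The Lax operator.}

Let $\Gamma=\mZ+\tau\mZ$, ${\rm Im}\,\tau>0$, and $E_\tau=\mC/\Gamma$. Fix
two real linear forms $\alpha_a,\beta_a$ of $a\in\mZ^2$ such that
$$
\om_a=\alpha_a+\tau\beta_a\notin\Gamma\qquad{\rm for~all}~a\ne0\,.
$$
The rotator is the flow of
\begin{equation}\label{H}
H=\frac12\sum_{a\ne0}\wp(\om_a)S_aS_{-a}\,.
\end{equation}
The case of Ref.~\cite{O} is $\om_a=\te(a_1+\tau a_2)$ with irrational $\te$.
If $\om$ is kept fixed and $\te=0$, one gets the elliptic hydrodynamics of
Ref.~\cite{KLO}.

Let $\vartheta$ be the odd theta-function. For $a\neq0$ put
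\begin{equation}\label{phi}
\vf_a(z)=\bfe(-\beta_az)\,
\frac{\vartheta'(0)\,\vartheta(z-\om_a)}{\vartheta(-\om_a)\,\vartheta(z)}\,.
\end{equation}
Modulo $\Gamma$ this function has one simple pole, at $z=0$ with residue $1$,
and one simple zero, at $z=\om_a$. It satisfies $\vf_a(-z)=-\vf_{-a}(z)$ and
$\vf_a\vf_{-a}=\wp(z)-\wp(\om_a)$. For traceless $X$ define
$$
L_X(z)=\sum_{a\ne0}X_a\vf_a(z)T_a\,.
$$
The Lax operator is $L=L_S$. We call a function $Y(z)=\sum Y_a(z)T_a$
{\it quasi-periodic} if
\begin{equation}\label{qp}
Y_a(z+1)=\bfe(-\beta_a)Y_a(z)\,,\qquad Y_a(z+\tau)=\bfe(\alpha_a)Y_a(z)\,.
\end{equation}
Such functions form an algebra that contains $L_X$. For $a\ne0$ the
multipliers (\ref{qp}) define a non-trivial line bundle ${\cal L}_a$ of degree
zero, which has no holomorphic sections. This gives the following uniqueness
property.

\smallskip\noindent
(U) {\it A traceless quasi-periodic meromorphic function with at most simple
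poles, all in $\Gamma$, equals $L_X$, where $X$ is its residue at $0$.}

\head{3. Integrals of motion.}

The function $\tr L^j$ is elliptic, and the integrals are its coefficients:
\begin{equation}\label{I}
\frac1j\,\tr L(z)^j=I_{0,j}+\sum_{r=2}^jI_{r,j}\,\wp^{(r-2)}(z)\,,\qquad j\ge2\,.
\end{equation}
There are $j$ of them in degree $j$. They have zero momentum, and $I_{0,2}=-H$.

We recall why they commute. Let $S\in V^0$, $G=\frac1j\tr L(w)^j$, and let
$Y$ be the traceless part of $L(w)^{j-1}$. Then
$\nabla G=\sum Y_a\vf_{-a}(w)T_a=M(0)$, where $M(z)=-L_Y(z-w)$. The residue of
$M$ at $w$ commutes with $L(w)$. By (U),
$[L,M]_\te=L_{[S,\nabla G]_\te}$. Hence
$\{G,\tr L^i\}=i\,\tr(L^{i-1}[L,M]_\te)=0$.

\section{Completeness of the integrals}

\head{1. The statement.}

\stat{Theorem 1}{Let $\te=0$, or let $q=e^{\pi i\te}$ be transcendental.

{\rm(i)} The $I_{r,j}$ are algebraically independent.

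{\rm(ii)} A polynomial functional that commutes with all $I_{r,j}$ is a
polynomial in them.

{\rm(iii)} Every finite subset of $\mZ^2$ lies in a triangle $\Delta$ with the
following property. For all $S\in V^0$ supported in $\Delta$, outside a countable
union of proper algebraic subsets, the gradients $\nabla I_{r,j}(S)$ span a
maximal isotropic subspace of $V^0$ for the Kirillov-Kostant form
$\tr(S[\xi,\eta]_\te)$.}

The hypothesis excludes only countably many $\te$. By the Gelfond-Schneider
theorem it holds for every algebraic irrational $\te$. We assume it throughout
this Section, and so $(n)_q\ne0$ for $n\ne0$. Part (iii) is the usual Liouville
completeness condition, stated without reference to dimensions. By (i) and (ii),
the homogeneous functionals that commute with the hierarchy are counted by the
series $\prod_{j\ge2}(1-x^j)^{-j}$.

\head{2. A slice.}

Put $f_1=(-1,0)$, $f_2=(0,-1)$, $S_\circ=T_{f_1}+T_{f_2}$. Consider the affine space
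$$
\Sigma_k=\Big\{S_\circ+\sum_{a\in\mN^2,\ 0<|a|\le k}c_aT_a\Big\}\,,\qquad
\dim\Sigma_k=n_k=\frac{k(k+3)}2\,.
$$
The number of integrals of degree $j\le k+1$ is also $n_k$.

\stat{Lemma 1}{The integrals $I_{r,j}$, $j\le k+1$, define a polynomial
isomorphism $\Sigma_k\to\mC^{n_k}$.}

\noindent{\sl Proof.}
Give $c_a$ the weight $|a|+1$. In a product with non-zero trace, each factor
$c_aT_a$ is balanced by $a_1$ factors $T_{f_1}$ and $a_2$ factors $T_{f_2}$.
So $\tr L^j$ has weight $j$. The $q$-binomial formula gives
$$
\frac1j\,\tr L^j=\sum_{|a|=j-1}\frac{(j-1)_q!}{(a_1)_q!\,(a_2)_q!}\;c_a\psi_a(z)+\ldots\,,
\qquad\psi_a=\vf_a\,\vf_{f_1}^{a_1}\,\vf_{f_2}^{a_2}\,,
$$
where the omitted terms contain only variables of lower weight. The points
$\om_a$ are distinct modulo $\Gamma$. Therefore $\psi_a$ vanishes at
$z=\om_{f_1}$ to the exact order $a_1$, and the $j$ functions $\psi_a$ are
linearly independent. They form a basis of the span of
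$1,\wp,\ldots,\wp^{(j-2)}$. Thus the map is block triangular, with invertible
linear blocks on the diagonal. $\Box$

\smallskip
This proves (i). It also shows that the gradients $\nabla I_{r,j}(S_\circ)$ are
linearly independent.

\head{3. Trinomials.}

For an integer $R\ge2$ let $\Delta$ be the triangle with the vertices
$$
v_1=(R,1)\,,\qquad v_2=(-1,R)\,,\qquad v_3=(-R,-R-1)\,.
$$
It contains $0,f_1,f_2$, and for large $R$ it contains any given finite set.
The vectors $v_i$ are primitive. They generate $\mZ^2$, since
$v_1\times v_2=R^2+1$ and $v_3\times v_1=R^2$. All integer relations among them
are multiples of
$$
p_1v_1+p_2v_2+p_3v_3=0\,,\qquad p=(R^2+R+1,\,R^2,\,R^2+1)\,.
$$
Let $V_k$ be the span of the $T_a$ with $a\in k\Delta$. For
$W=c_1T_{v_1}+c_2T_{v_2}+c_3T_{v_3}$ define
$$
\Phi_W:\ V_k\oplus(\mC^2)^{k+1}\to V_{k+1}\,,\qquad
\Phi_W(M,b^1,\ldots,b^{k+1})=[W,M]_\te+\sum_{m=1}^{k+1}\p_{b^m}(W^m)\,.
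$$

\stat{Lemma 2}{Suppose that at least two of the $c_i$ are non-zero. Then
$\Phi_W(M,b)=0$ if and only if all $b^m=0$ and $M$ is a linear combination of
$1,W,\ldots,W^k$.}

\noindent{\sl Proof.}
The ``if'' part is clear. For the converse let $c_1c_2\ne0$; the other cases are
the same. Write $W=c_1T_{v_1}(1+y)$. Then $W$ is invertible among the formal series
supported in finitely many translates of $\mN(v_2-v_1)+\mN(v_3-v_1)$.
The trace, the bracket and $\p_b$ extend to such series. For $m,n\ge1$ we have
$$
\tr(W^{-n}[W,M]_\te)=0\,,\qquad
\tr(W^{-n}\p_bW^m)=m\,\tr(W^{m-n-1}\p_bW)=m\,\delta_{mn}\;b\cdot v_1\,.
$$
The last equality follows from $\tr\p_b(W^{m-n})=0$ if $m\ne n$, and from
$\tr((1+y)^{-1}\p_by)=0$ if $m=n$. Hence $b^n\cdot v_1=0$. In the same way
$b^n\cdot v_2=0$, and so $b^n=0$.

It remains to solve $[W,M]_\te=0$. Take linear forms $\ell,\ell'$ with
$\ell(v_1)=\ell(v_2)=1$ and $\ell'(v_1)>\ell'(v_2)$. Note that $\ell(v_3)<0$.
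Let $M\neq0$, and let $n\le k$ be the maximum of $\ell$ on its support. Order
$\mZ^2$ lexicographically by $(\ell,\pm\ell')$. In either order the leading
exponents of $W$ and $M$ must be parallel. Therefore the leading exponent of $M$
is $nv_1$ in the first order and $nv_2$ in the second. Since $v_1$ is primitive,
$n$ is an integer. Since $\ell'(nv_1)\ge\ell'(nv_2)$, we have $n\ge0$.
Subtract a multiple of $W^n$ to cancel the term $T_{nv_1}$. By what was just
shown, the remainder is zero or has a smaller $n$. Induction ends the proof. $\Box$

\head{4. The moment problem.}

\stat{Lemma 3}{If $c_1c_2c_3\ne0$, then the image of $\Phi_W$ consists of all
$Y\in V_{k+1}$ such that $\tr(W^jY)=0$ for every $j\ge0$.}

\noindent{\sl Proof.}
Put $K=k+1$ and $N=|p|$. The image satisfies these equations, and by Lemma 2 its
dimension is $\dim V_k+K$. So it suffices to show that the matrix
$\tr(W^jT_a)$, with $j\ge0$ and $a\in K\Delta$, satisfies
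\begin{equation}\label{rank}
{\rm rank}\ \ge\ \dim V_K-\dim V_{K-1}-K\,.
\end{equation}
If $\lambda^N=\prod c_i^{p_i}$, there is a character $\chi$ of $\mZ^2$ with
$c_i=\lambda\chi(v_i)$. The map $T_a\mapsto\chi(a)T_a$ is an automorphism, and so
we may take $c_i=1$. The entries of the matrix then lie in $\mZ[q^{\pm1}]$.
A minor that is non-zero at $q=1$ is non-zero at every transcendental $q$.
Thus we may also take $q=1$.

A lattice point of $K\Delta$ has a unique form $a=\sum r_iv_i$ with $r_i\ge0$ and
$|r|=K$. Here $r\in\mZ^3+\sigma p$ for a unique class
$\sigma\in\frac1N\mZ/\mZ$. Let $\rho$ be the vector of fractional parts of
$\sigma p$, so that $|\rho|\in\{0,1,2\}$. The points of class $\sigma$ are given by
$$
r=\rho+m\,,\qquad m\in\mN^3\,,\qquad|m|=d_\sigma:=K-|\rho|\ge-1\,.
$$
There are $(d_\sigma+1)(d_\sigma+2)/2$ of them. Therefore
\begin{equation}\label{count}
\dim V_K-\dim V_{K-1}=\sum_\sigma(d_\sigma+1)\,.
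\end{equation}

The moment $\tr(W^jT_a)$ is the multinomial coefficient $j!/(n_1!n_2!n_3!)$,
where $n+r=xp$ and $x=(j+K)/N$. It is zero if this $n$ is not in $\mN^3$.
So the $j$-th moment involves only the class $\sigma\equiv x$, and the matrix is
block diagonal. In this class put $\nu(x)=xp-\rho$. Then
$$
\tr(W^jT_a)=\frac{j!}{\nu_1!\,\nu_2!\,\nu_3!}\;[\nu(x)]_m\,,\qquad
[\nu]_m=\prod_{i=1}^3\nu_i(\nu_i-1)\cdots(\nu_i-m_i+1)\,.
$$
Let $U_d$ be the span of the polynomials $[\nu(x)]_m$, $|m|=d$, in the variable
$x$. Each class contains infinitely many $j$. Hence the rank of its block is
$\dim U_{d_\sigma}$.

We have $U_0=\mC$. The space $U_{d+1}$ is spanned by the products
$(\nu_i(x)-m_i)[\nu(x)]_m$ with $|m|=d$. Summing over $i$ gives
$(Nx-|\rho|-d)U_d\subset U_{d+1}$, and so $\dim U_{d+1}\ge\dim U_d$.
Suppose that the line $\nu(x)$ meets no $m\in\mN^3$ with $|m|=d$. Then for each
such $m$ the three functions $\nu_i(x)-m_i$ have no common zero, and they span
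$1$ and $x$. In this case $U_{d+1}=U_d+xU_d$, and the dimension grows. Thus
$$
\dim U_{d_\sigma}\ \ge\ d_\sigma+1-\#\{x:\ \nu(x)\in\mN^3,\ |\nu(x)|<d_\sigma\}\,.
$$
The exceptional $x$ satisfy $x\equiv\sigma$ and $0\le Nx<K$. For all classes
together there are at most $K$ of them. With (\ref{count}) this gives
(\ref{rank}). $\Box$

\head{5. The tangent space to a level set.}

\stat{Lemma 4}{Let $S=T_{v_1}+T_{v_2}+T_{v_3}$ and $k\geq1$. Let $\cT$ be the space of
$X\in V^0_{k+1}$ such that $dI_{r,j}(X)=0$ at $S$ for all $r,j$. Then
$\dim\cT\le2+k(k+1)/2$.}

\noindent{\sl Proof.}
Let $o\in E_\tau$ be the origin, and let
$\cV_k=\bigoplus_{a\in k\Delta}{\cal L}_aT_a$ with ${\cal L}_0=\cO$. The Lax
operator is a holomorphic section of $\cV_1(o)$. The zeros $\om_{v_i}$ are
distinct. So in a local trivialization every value of $L$ is a trinomial with
at least two non-zero coefficients. At $o$ the value is $S$. The maps $\Phi_{L(z)}$
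form a morphism of bundles
$$
\Phi:\ \cV_k\oplus\bigoplus_{m=1}^{k+1}\cO((1-m)o)^{\oplus2}\ \to\ \cV_{k+1}(o)\,.
$$
By Lemma 2 it has constant rank, and its kernel is
$\cZ=\bigoplus_{m=0}^k\cO(-mo)L^m\subset\cV_k$. Its image $\cN$ is therefore a
subbundle, and
\begin{equation}\label{N}
H^0(\cN)=\mC^2\oplus H^0(\cV_k/\cZ)\,.
\end{equation}

If $X\in\cT$, then $\tr(L^jL_X)=0$ for all $j\ge0$. By Lemma 3 the section $L_X$
lies in $\cN$ away from the three points $\om_{v_i}$. By continuity it lies in
$\cN$ everywhere. So $X\mapsto L_X$ embeds $\cT$ in $H^0(\cN)$. Now use the exact
sequence
$$
0\to\bigoplus_{m=1}^k\cO(-mo)\to\cV_k/\cO\to\cV_k/\cZ\to0\,.
$$
The middle term is a sum of the ${\cal L}_a$ with $a\neq0$, and has no sections.
Hence $h^0(\cV_k/\cZ)\le\sum_{m=1}^kh^1(\cO(-mo))=k(k+1)/2$. $\Box$

\head{6. Proof of Theorem 1.}

For $S\in V_1^0$ and $k\ge1$ put
$$
Z_k(S)=\{\xi\in V_k^0:\ \tr(S[\xi,\nabla I_{r,j}(S)]_\te)=0\ \ {\rm for~all}\ r,j\}\,.
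$$
Since the integrals commute, this space contains the $n_k$ gradients with $j\le k+1$.

First let $S$ be the trinomial of Lemma 4. The map $\xi\mapsto[S,\xi]_\te$ sends
$Z_k(S)$ into $\cT$. The space $\cT$ also contains the vectors $\p_bS$, because the
integrals have zero momentum. By Lemma 2 the kernel of the map has dimension at most
$k$, and the $\p_bS$ form a plane that meets its image only in $0$. Hence
$$
\dim Z_k(S)\le k+k(k+1)/2=n_k\,.
$$
The equations of $Z_k(S)$ are linear in $\xi$ and polynomial in $S$. So this bound
holds on a non-empty Zariski open subset of $V_1^0$. The gradients are independent
on another such subset, which contains $S_\circ$. On the intersection
\begin{equation}\label{Z}
Z_k(S)={\rm span}\,\{\nabla I_{r,j}(S):\ j\le k+1\}\,.
\end{equation}
Taking all $k$ at once, we obtain (iii).

Let $F$ commute with all $I_{r,j}$. The bracket with $I_{r,j}$ preserves momentum and
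shifts the degree by a constant. So we may assume that $F$ has a fixed degree $k\geq1$
and a fixed momentum $a$. By Lemma 1 there is a unique polynomial $Q$ in the
$I_{r,j}$, $j\le k+1$, such that $F'=F-Q(I)$ vanishes on $\Sigma_k$.

Take $R$ so large that $-a\in\Delta$ and $\Sigma_k\subset V_1^0$. For $S\in V_1^0$ the
gradient $\nabla F(S)$ is supported in $(k-1)\Delta-a\subset k\Delta$. It therefore
lies in $Z_k(S)$. By (\ref{Z}), $dF'$ is a linear combination of the $dI_{r,j}$,
$j\le k+1$, at a generic point of $V_1^0$. By the Jacobian criterion $F'$ is
algebraically dependent on these integrals on $V_1^0$. If $F'\ne0$ on $V_1^0$, we can
divide the relation by a power of $F'$ and get
$$
A_0(I)+A_1(I)F'+\ldots+A_n(I)F'^{\,n}=0\,,\qquad A_0\ne0\,.
$$
Then $A_0(I)$ vanishes on $\Sigma_k$, which contradicts Lemma 1. So $F=Q(I)$ on
$V_1^0$ for all large $R$, and hence on $V^0$. In particular, the components of
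non-zero momentum vanish. This proves (ii). $\Box$

\section{Solution of the equations of motion}

\head{1. Small denominators.}

In this Section $0<\te<1$ is arbitrary. We assume that for some $c,\gamma>0$
\begin{equation}\label{dio}
{\rm dist}(\om_a,\Gamma)\ge c\,|a|^{-\gamma}\qquad{\rm for~all}~a\ne0\,.
\end{equation}
For $\om_a=\te(a_1+\tau a_2)$ this says that the irrational number $\te$ is not a
Liouville number. So for the rotator of Ref.~\cite{O} both (\ref{dio}) and the
hypothesis of Theorem 1 hold for almost all $\te$, and for all algebraic
irrational $\te$.

The condition is necessary for the Hamiltonian to exist on $\cA^0$. If it fails, there
is a sequence $a^n$, with $|a^n|$ strictly increasing, such that
$\delta_n={\rm dist}(\om_{a^n},\Gamma)\le|a^n|^{-n}$. Then
$S=\sum\delta_n(T_{a^n}+T_{-a^n})$ belongs to $\cA^0$, but the terms of (\ref{H}) do
not tend to zero.

The function $\vf_a$ depends only on $(\alpha_a,\beta_a)$ modulo $\mZ^2$. By
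(\ref{phi}) and (\ref{dio}), $\vartheta(z)\vf_a(z)$ and its derivatives are
$O(|a|^\gamma)$ on compact sets. Thus $L_S$ is a meromorphic $\cA$-valued function,
and the $I_{r,j}$ are continuous on $\cA^0$. Since $V^0$ is dense, Theorem 1(ii), under
its hypothesis, applies also to continuous polynomial functionals on $\cA^0$.

\head{2. The linear problem.}

Let $\cB$ be the algebra of smooth quasi-periodic functions $\mC\to\cA$. Put
$z=x+\tau y$ with real $x,y$. The elements of $\cB$ are the rapidly decreasing series in
$$
E_n=\bfe\big((\alpha_a+k)y-(\beta_a+l)x\big)\,T_a\,,\qquad n=(a,k,l)\in\mZ^4\,.
$$
We have $E_nE_{n'}=q^{a\times a'}E_{n+n'}$, and we define the norms $\|\cdot\|_s$ as on
$\cA$. The coefficient of $E_0$ is the trace $\Tr X=\int_{E_\tau}\tr X\,dxdy$.
The derivation
$$
\cD=\frac1{2\pi i}(\p_y-\tau\p_x)=-\frac{{\rm Im}\,\tau}{\pi}\,\p_{\bar z}\,,\qquad
\cD E_n=(\om_a+k+l\tau)E_n\,,
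$$
has the kernel $\mC$. By (\ref{dio}) it is invertible on $\cB^0=\ker{\rm Tr}$.

Let $G$ be a finite linear combination of the $I_{r,j}$. The functions
$1,\wp,\wp',\ldots$ are linearly independent on any disc. So we can write, as in
Ref.~\cite{O},
$$
G=\sum_j\frac1j\int_{E_\tau}\mu_j\,\tr L^j\,dxdy\,,
$$
where the $\mu_j$ are smooth functions on $E_\tau$ that vanish near $o$. Define
$$
P(S)=\sum_j\mu_jL^{j-1}-\Tr\sum_j\mu_jL^{j-1}\ \in\ \cB^0\,.
$$
This function commutes with $L(z)$ and is a constant scalar near $z=0$. The linear
problem is
\begin{equation}\label{lin}
\cD g=\ka\,t\,P(S_0)\,g\,,\qquad g\in\cB\,,
\end{equation}
where $S_0$ is the initial value. If $g_1,g_2$ are invertible solutions, then
$\cD(g_1^{-1}g_2)=0$. So an invertible solution is unique up to a scalar factor.

\stat{Theorem 2}{Assume (\ref{dio}), and let $S_0\in\cA^0$. Let $\Omega$ be the set
of $t\in\mC$ for which (\ref{lin}) has an invertible solution $g(t,z)$.

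{\rm(i)} The set $\Omega$ is open and contains $0$. The function
\begin{equation}\label{sol}
S(t)=g(t,0)^{-1}\,S_0\,g(t,0)
\end{equation}
is single-valued on $\Omega$, is holomorphic in $(t,S_0)$ with values in $\cA^0$, and
solves (\ref{flow}) with $S(0)=S_0$.

{\rm(ii)} Let a $C^1$ solution of (\ref{flow}) in $\cA^0$ with $S(0)=S_0$ be defined on
a real interval. Then this interval lies in $\Omega$, and the solution is (\ref{sol}).

{\rm(iii)} For $G=H$ the set $\Omega$ contains the disc $|t|<c'/\|S_0\|_{s'}$, where
$c'>0$ and $s'$ do not depend on $S_0$.}

Thus the maximal interval of existence is the component of $\Omega\cap\mR$ that
contains $0$.

\head{3. Newton iteration.}

\stat{Lemma 5}{Let $s_0=3\gamma+4$. There is $\varepsilon>0$ such that for every
$P\in\cB^0$ with $\|P\|_{s_0}<\varepsilon$ the equation $\cD g=Pg$ has an invertible
solution in $\cB$. It can be chosen holomorphic in $P$.}

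\noindent{\sl Proof.}
The norms are submultiplicative. From
$1+|n^1+\ldots+n^m|\le m\max(1+|n^i|)$ we also get
$$
\|XY\|_s\le C_s(\|X\|_s\|Y\|_0+\|X\|_0\|Y\|_s)\,,\qquad
\|X^m\|_s\le m^{s+1}\|X\|_s\|X\|_0^{m-1}\,.
$$
So for $\|X\|_0\le\frac12$ the elements $\log(1+X)$ and $(1+X)^{-1}$ lie in $\cB$, and
$\|(1+X)^{-1}-1\|_s\le C_s\|X\|_s$.

Let $\Pi$ be the projection on the modes with $1+|n|\le\Lambda$, and put
$X=\cD^{-1}\Pi P$. By (\ref{dio}), $\|X\|_s\le C\Lambda^\gamma\|P\|_s$. Suppose that
$C\Lambda^\gamma\|P\|_0\le\frac12$. The substitution $g=(1+X)g'$ leads to
$\cD g'=P'g'$, where
$$
P'=(1+X)^{-1}\big(P(1+X)-\cD X\big)=(1+X)^{-1}\big((1-\Pi)P+PX\big)\,.
$$
The first expression gives $\Tr P'=\Tr P-\Tr\cD\log(1+X)=0$. The second, together with
$\|X\|_s\|P\|_0\le\frac12\|P\|_s$, gives
\begin{equation}\label{est}
\|P'\|_0\le2\Lambda^{-s_0}\|P\|_{s_0}+2C\Lambda^\gamma\|P\|_0^2\,,\qquad
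\|P'\|_s\le B_s\|P\|_s\,.
\end{equation}
The constants $B_s$ do not depend on $\Lambda$ or $P$.

We iterate, starting from $P_0=P$, with the cut-offs $\Lambda_{m+1}=\Lambda_m^{3/2}$.
Choose $\Lambda_0>1$ so large that $\Lambda_m\ge2(B_{s_0}^m+C)$ for all $m$, and put
$\varepsilon=\Lambda_0^{-2\gamma-2}$. We claim that
$\|P_m\|_0\le\Lambda_m^{-2\gamma-2}$. This bound makes the next step admissible, and
then by (\ref{est})
$$
\|P_{m+1}\|_0\le2(B_{s_0}^m+C)\,\Lambda_m^{-3\gamma-4}\le\Lambda_m^{-3\gamma-3}
=\Lambda_{m+1}^{-2\gamma-2}\,.
$$
The claim follows by induction. The Cauchy-Schwarz inequality now gives, for every $s$,
$$
\|P_m\|_s\le\|P_m\|_0^{1/2}\|P_m\|_{2s}^{1/2}
\le\Lambda_m^{-\gamma-1}B_{2s}^{m/2}\|P\|_{2s}^{1/2}\,,\qquad
\|X_m\|_s\le C\Lambda_m^{-1}B_{2s}^{m/2}\|P\|_{2s}^{1/2}\,.
$$
Both bounds are summable in $m$. So the products $g_m=(1+X_0)\cdots(1+X_{m-1})$ and
their inverses converge in each norm, locally uniformly in $P$. Each $g_m$ is
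holomorphic in $P$ and satisfies $\cD g_m=Pg_m-g_mP_m$. The limit is the required
solution. $\Box$

\head{4. Proof of Theorem 2.}

We first express the gradient through $\cD$. On $E_\tau$ we have
$\cD\vf_{-a}=-\delta(x)\delta(y)$. Let $M\in\cB$ satisfy $\cD M=\ka P(S)$. Integration by
parts gives, for $a\ne0$,
$$
M_a(0)=\int_{E_\tau}\vf_{-a}\,\cD M_a\,dxdy
=\ka\int_{E_\tau}\vf_{-a}\,P(S)_a\,dxdy=\ka\,(\nabla G)_a\,.
$$
Therefore
\begin{equation}\label{grad}
\cD M=\ka P(S)\quad\Longrightarrow\quad[S,\nabla G]_\te=[S,M(0)]\,.
\end{equation}

Let $g_1$ be an invertible solution of $\cD g_1=P_1g_1$ with $P_1\in\cB^0$. The
substitution $g=g_1h$ turns $\cD g=Pg$ into $\cD h=g_1^{-1}(P-P_1)g_1\,h$. By Lemma 5
this equation has an invertible solution, holomorphic in $P$, for all $P\in\cB^0$ near
$P_1$. So $\Omega$ is open, and $g$ can be chosen locally holomorphic in $(t,S_0)$.
Clearly $0\in\Omega$. The scalar ambiguity of $g$ cancels in (\ref{sol}). For $G=H$ the
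map $S\mapsto P(S)$ is linear and continuous, and Lemma 5 gives (iii).

Consider $g^{-1}L_{S_0}g$. It is traceless and quasi-periodic. It is holomorphic off
$\Gamma$, because $\cD g\,g^{-1}$ commutes with $L_{S_0}$. Near $z=0$ the function $g$ is
holomorphic up to a scalar factor $e^{{\rm const}\cdot\bar z}$. So the pole at $0$ is
simple, with the residue (\ref{sol}). By (U), $g^{-1}L_{S_0}g=L_{S(t)}$, and hence
$g^{-1}P(S_0)g=P(S(t))$. For $M=g^{-1}\p_tg$ we have the identity
\begin{equation}\label{id}
\p_t(\cD g\,g^{-1})=g\,(\cD M)\,g^{-1}\,.
\end{equation}
With (\ref{lin}) it gives $\cD M=\ka P(S(t))$. Also $\p_tS=[S,M(0)]$ by (\ref{sol}).
Now (\ref{grad}) proves (i).

Conversely, let $S(t)$ be a $C^1$ solution. Put $L=L_{S(t)}$ and
$M=\ka\cD^{-1}P(S(t))$. The commutator $[L,M]$ is holomorphic off $\Gamma$. Near $0$ the
function $M$ is holomorphic up to a scalar summand. By (\ref{grad}) the residue of
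$[L,M]$ is $\p_tS$, and so $\p_tL=[L,M]$ by (U). Solve $\p_tg=gM$ with $g|_{t=0}=1$.
This is a linear ordinary differential equation in each of the Banach algebras defined
by $\|\cdot\|_s$. It has an invertible solution in $\cB$ on the whole interval.
The Lax equation gives $gLg^{-1}=L_{S_0}$, and then (\ref{id}) gives
$\p_t(\cD g\,g^{-1})=\ka P(S_0)$. So $g$ solves (\ref{lin}). Taking the residue of
$L=g^{-1}L_{S_0}g$, we obtain (\ref{sol}). This proves (ii). $\Box$

\section{Rational limit and modified hydrodynamics}

\head{1. The system.}

Let $\om_a=a_1+\tau a_2$ and $DT_a=\om_aT_a$. On $T^2$ the operator $D$ is a multiple of
$\bar\p$. We put $D^{-1}T_0=0$. Replace $\om$ by $\epsilon\om$ in (\ref{phi}), with
irrational $\epsilon\to0$. Then $\epsilon\vf_a(\epsilon z)\to1/z-1/\om_a$, and we get
$$
L=\frac Sz-u\,,\qquad u=D^{-1}S\,,\qquad H=\frac12\,\tr(SD^{-2}S)\,.
$$
The equation of motion is
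\begin{equation}\label{rat}
\p_tS=[S,D^{-2}S]_\te\,.
\end{equation}
For $\te=0$ it is the modified hydrodynamics of Ref.~\cite{O}, and for $\te\ne0$ it is
its Moyal deformation. Since $\tr(u^{j-1}Du)=0$, the expansion (\ref{I}) holds with
$\wp(z)=z^{-2}$. The integrals commute, as limits of commuting ones. For $\te=0$ they are
proportional to $\int_{T^2}S^ru^{j-r}$, $r=0,2,\ldots,j$.

\stat{Theorem 3}{{\rm(i)} Theorem 1 holds for these integrals. In particular, it holds
for the modified hydrodynamics.

{\rm(ii)} For $0<\te<1$ and every $S_0\in\cA^0$, the solution of (\ref{rat}) extends to a
meromorphic $\cA^0$-valued function of $t\in\mC$. It equals $g^{-1}S_0g$, where
$$
g=(1-t{\cal K})^{-1}1\,,\qquad{\cal K}X=\ka D^{-1}(u_0X)\,,\qquad u_0=D^{-1}S_0\,.
$$}

\head{2. Completeness.}

Only the last step of Lemma 4 has to be changed. The curve is now ${\mathbb P}^1$, the
bundles ${\cal L}_a$ are trivial, and $L(\infty)=-u$ is again a trinomial. As before,
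$\cT$ embeds in the space (\ref{N}). We have the exact sequence
$$
V_k=H^0(\cV_k)\to H^0(\cV_k/\cZ)\to H^1(\cZ)\,,\qquad
h^1(\cZ)=\sum_{m=1}^k(m-1)=\frac{k(k-1)}2\,.
$$
So on a subspace of $\cT$ of codimension at most $2+k(k-1)/2$ we have $L_X=[L,M]_\te$,
where $M\in V_k^0$ does not depend on $z$. This means that
$$
X=[S,M]_\te\,,\qquad D^{-1}X=[u,M]_\te\,.
$$
Apply $D$ to the second equation and subtract the first. The result is $[u,DM]_\te=0$.
By Lemma 2, $DM$ lies in a fixed $k$-dimensional space, and $DM$ determines $M$ and $X$.
Hence $\dim\cT\le2+k(k-1)/2+k$, which is the bound of Lemma 4. The rest of Section 3
applies without change. This proves (i).

\head{3. Meromorphic solutions.}

Since $|\om_a|\ge c|a|$, the operator ${\cal K}$ is bounded from the norm $\|\cdot\|_s$ to
the norm $\|\cdot\|_{s+1}$. It is therefore compact for $\|\cdot\|_0$, and
$(1-t{\cal K})^{-1}$ is meromorphic in $t\in\mC$. Iterating $g=1+t{\cal K}g$, we see that
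$g$ is meromorphic in every norm, with the same poles. It satisfies
$$
Dg=\ka t\,\big(u_0g-\tr(u_0g)\big)\,.
$$
For small $t$ the element $g$ is invertible, $\tr g^{-1}\ne0$, and
$\tr(Dg\,g^{-1})=\tr D\log g=0$. Multiply the equation by $g^{-1}$ and take the trace.
Since $\tr u_0=0$, we get $\tr(u_0g)=0$. By analytic continuation $Dg=\ka t\,u_0g$ for
all $t$.

In the same way we find a meromorphic $\tilde g$ with $D\tilde g=-\ka t\,\tilde gu_0$ and
$\tilde g(0)=1$. Then $D(\tilde gg)=0$, so $\tilde gg$ is a scalar meromorphic function
$\lambda(t)$ with $\lambda(0)=1$. The equality $g\tilde g=\lambda$ holds for small $t$,
and hence for all $t$. Thus $g^{-1}=\tilde g/\lambda$ is meromorphic.

Put $u=g^{-1}u_0g$ and $M=g^{-1}\p_tg$. Since $Dg\,g^{-1}$ commutes with $u_0$, we have
$Du=g^{-1}S_0g=:S$. The identity (\ref{id}), with $D$ in place of $\cD$, gives
$DM=\ka u$. So $M=\ka D^{-2}S$ up to a scalar, and $\p_tS=[S,M]$ is (\ref{rat}).
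The solution is unique, because the right side of (\ref{rat}) is a bounded quadratic map
for the norm $\|\cdot\|_0$. This proves (ii). $\Box$

\section{Conclusion}

Three questions are left open.

$\bullet$
Theorem 1 describes the functionals that commute with the whole hierarchy. We do not know
whether, in the elliptic case, commutation with $H$ alone is enough.

$\bullet$
The theorem is not proved for the countable set of irrational $\te$ with algebraic
$e^{\pi i\te}$. For irrational $\te$, transcendence is used only in Lemma 3. It would be enough to
prove (\ref{rank}) for every $q$ that is not a root of unity.

$\bullet$
Theorem 2 and Theorem 3(ii) use the associative product and do not cover $\te=0$.
We also do not know whether the complement of $\Omega$ is discrete in the elliptic case,
as the set of poles is in the rational one.

\end{document}
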